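\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On near-fields of finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near-fields are division rings with only one distributive law. They describe
the split sharply $2$-transitive groups. By a theorem of Jacobson, a division
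ring whose multiplicative group has finite exponent is finite. The Burnside
problem for near-fields asks whether the same holds for them, and a positive
answer was known for certain exponents. We show that in general the answer is
negative. In every prime characteristic we construct continuum many countable
near-fields whose multiplicative group has finite exponent and is not locally
finite. For instance, for every large $k$ there is an infinite near-field in
which $x^{3^k}=1$ for all $x\ne0$. It follows that there are infinite split
sharply $2$-transitive groups of finite exponent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In~\cite{Dickson} Dickson found finite algebraic systems that satisfy the
axioms of a division ring except for one of the distributive laws. Such a
system, now called a \emph{near-field}, is an abelian group $(N,+)$ with a
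multiplication for which $N^\times=N\setminus\{0\}$ is a group, $0x=0$ and
\[
  x(y+z)=xy+xz
\]
for all $x,y,z\in N$. The maps $x\mapsto ax+b$ with $a\neq0$ form a sharply
$2$-transitive group on $N$. The groups obtained in this way are exactly the
\emph{split} sharply $2$-transitive groups, that is, those with a regular
abelian normal subgroup. Zassenhaus classified the finite near-fields
in~\cite{Zassenhaus}. A general reference is~\cite{Waehling}.

Jacobson proved in~\cite{Jacobson} that a division ring with periodic
multiplicative group is commutative. In particular, it is finite if this group
has finite exponent. For near-fields one is led to two questions of Burnside
type. Is a near-field finite if its multiplicative group has finite exponent?
Is a periodic multiplicative group of a near-field at least locally finite?

Several positive results are known. Suchkov~\cite{Suchkov} proved that a
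sharply $2$-transitive group is finite if its point stabilizers are $2$-groups,
and Mayr~\cite{Mayr} proved the same for stabilizers of exponent three or six.
Jabara and Mayr~\cite{JM} showed that a group of exponent dividing $2^m\cdot9$
is finite if it acts freely on a non-trivial abelian group. Hence near-fields
with these exponents are finite. By a theorem of Grundh\"ofer and
Jabara~\cite{GJ}, a group acting freely on a non-trivial abelian group is
locally finite as soon as its $2$-generator subgroups are finite.

Two earlier constructions come close to a negative answer. First, Adian's
central extensions of free Burnside groups~\cite{Adian71,Adian79} have infinite
quotients of finite exponent that act freely on abelian groups; see
Sozutov~\cite{Sozutov}. A near-field needs much more, since the action must also
be transitive on the non-zero elements. Second, after Rips, Segev and
Tent~\cite{RST} found the first non-split sharply $2$-transitive groups,
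Amelio~\cite{Amelio} constructed non-split examples of finite exponent in large
odd characteristic. Being non-split, these do not come from near-fields. To our
knowledge both questions have remained open.

We answer both questions in the negative. Let $n$ be a large odd integer and let
$q$ be a prime power such that every prime divisor of $n$ divides $q-1$. We
construct infinite near-fields whose multiplicative group has exponent $n(q-1)$
and is a central extension of a free Burnside group of exponent $n$. Some
instances are listed in the following table, where $k$ is any sufficiently large
integer.

\begin{center}
\begin{tabular}{c|c|c|c}
$q$ & $n$ & Characteristic & Exponent\\
\hline
$4$ & $3^k$ & $2$ & $3^{k+1}$\\
$8$ & $7^k$ & $2$ & $7^{k+1}$\\
$27$ & $13^k$ & $3$ & $2\cdot13^{k+1}$\\
$7$ & $3^k$ & $7$ & $2\cdot3^{k+1}$\\
$11$ & $5^k$ & $11$ & $2\cdot5^{k+1}$
\end{tabular}
\end{center}

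The first row shows that in the theorem of Jabara and Mayr one cannot replace
$9$ by an arbitrary power of three, even for near-fields.

We fix the multiplicative group in advance and build a module on whose non-zero
vectors it acts regularly. Each free generator of the Burnside group is used
once, to move a fixed vector to a vector that is not yet in its orbit. Enlarging
an orbit by one generator at a time is a familiar device in free constructions
such as~\cite{RST,TZ}. The difficulty here is that the generators are subject to
the Burnside law, so a new linear relation might destroy the module built so
far. We show that this would produce a finite subgraph of a coset graph in which
all vertices but one have degree at least three. Such a subgraph contains
arbitrarily long walks with aperiodic labels, and these cannot close up.

\medskip
Section~\ref{preliminaries} contains the description of near-fields by regular
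actions and the three results on Burnside groups that we quote. Coset graphs are
treated in Section~\ref{graphs}. In Section~\ref{modules} we prove the extension
step (Proposition~\ref{pro:step}) and iterate it
(Theorem~\ref{thm:completion}). The main result is Theorem~\ref{thm:main} in
Section~\ref{nearfields}. We apply it to near-fields whose multiplicative group
has prime power exponent (Corollary~\ref{cor:Mersenne}) and to sharply
$2$-transitive groups (Corollary~\ref{cor:s2t}).

\subsection*{Notation and conventions}

Groups act on the left. A group acts \emph{freely} on an abelian group if no
non-trivial element fixes a non-zero vector. The field with $q$ elements is
$\F_q$. We write $B(m,n)$ for the free Burnside group of rank $m$ and exponent
$n$, and $B(\infty,n)$ for the one of countably infinite rank. Countable sets
may be finite.

\section{Preliminaries}
\label{preliminaries}

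\subsection{Near-fields}

\begin{defn}
The \emph{exponent} of a near-field $N$ is the exponent of the group $N^\times$.
The \emph{characteristic} of $N$ is the additive order of $1$ if this order is
finite, and zero otherwise.
\end{defn}

We shall obtain near-fields from the following well-known lemma.

\begin{lem}
\label{lem:regular}
Let a group $\Gamma$ act by automorphisms on an abelian group $V$, regularly on
$V\setminus\{0\}$, and let $0\ne u\in V$. Then $V$ with the multiplication
\[
  (\gamma u)\cdot v=\gamma v,\qquad 0\cdot v=0,\qquad \gamma\in\Gamma,\ v\in V,
\]
is a near-field with identity $u$, and $\gamma\mapsto\gamma u$ is an isomorphism
$\Gamma\to V^\times$.
\end{lem}

\begin{proof}
By regularity, $\gamma\mapsto\gamma u$ is a bijection
$\Gamma\to V\setminus\{0\}$. So the product is well defined, and
$(\gamma u)\cdot(\delta u)=(\gamma\delta)u$. The distributive law holds because
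every $\gamma$ is additive.
\end{proof}

\subsection{Free Burnside groups}

We need three published results. The first one first appeared, with a larger
bound on $n$, in~\cite{Adian71}; see also~\cite[\S31]{Olshanskii}.

\begin{thm}[Adian {\cite[Chapter VII]{Adian79}}]
\label{thm:Adian}
Let $n\geq665$ be odd. There is a torsion-free group $A(2,n)$ with a central
infinite cyclic subgroup $\langle d\rangle$ such that
$A(2,n)/\langle d\rangle\simeq B(2,n)$.
\end{thm}

\begin{thm}[Shirvanyan {\cite{Shirvanyan}}]
\label{thm:Shirvanyan}
Let $n\geq665$ be odd. Then $B(\infty,n)$ embeds in $B(2,n)$.
\end{thm}

Let $\xi$ and $n$ be integers. An \emph{elementary move} replaces a reduced word
of the form $w'y^mw''$, where $m>n/2-\xi$, by the reduced form of
$w'y^{m-n}w''$. The following is the main theorem of~\cite{Coulon} for the free
group of rank three.

\begin{thm}[Coulon]
\label{thm:Coulon}
There are constants $n_1$ and $\xi$ such that the following holds for all odd
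$n\geq n_1$. A reduced word in the free group of rank three represents the
identity of $B(3,n)$ if and only if a finite sequence of elementary moves
transforms it into the empty word.
\end{thm}

\begin{notation}
\label{not:n0}
Let $n_0=\max\{665,\,n_1,\,2\xi+12\}$. From now on $n\geq n_0$ is odd, so that
$m\geq6$ in every elementary move. We write $B=B(\infty,n)$ and fix a basis
$x_1,x_2,\dots$ of $B$. For $j\geq0$ let $B_j=\langle x_1,\dots,x_j\rangle$.
\end{notation}

The subgroup $B_j$ is a retract of $B$ and is isomorphic to $B(j,n)$. Note that
$B_2$ is infinite by Theorem~\ref{thm:Shirvanyan}.

\section{Coset graphs}
\label{graphs}

In this section we fix $j\geq1$ and write $H=B_{j-1}$ and $x=x_j$.

\begin{defn}
A finite sequence is \emph{aperiodic} if it does not contain five consecutive
copies of a non-empty block.
\end{defn}

It is classical that reduced words without high powers are non-trivial in free
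Burnside groups of large odd exponent~\cite{Adian79}. We need a version with
arbitrary coefficients from $H$, in the spirit of Adian's periodic products. It
follows quickly from Theorem~\ref{thm:Coulon}.

\begin{lem}
\label{lem:aperiodic}
Let $\ell\geq1$, $\epsilon_1,\dots,\epsilon_\ell\in\{\pm1\}$ and
$h_1,\dots,h_{\ell-1}\in H$. Assume that
\begin{enumerate}
\item $h_i\ne1$ whenever $\epsilon_{i+1}=-\epsilon_i$, and
\item the sequence $(h_1,\epsilon_2),\dots,(h_{\ell-1},\epsilon_\ell)$ is
aperiodic.
\end{enumerate}
Then $x^{\epsilon_1}h_1x^{\epsilon_2}\cdots h_{\ell-1}x^{\epsilon_\ell}\notin H$.
\end{lem}

\begin{proof}
Let $a,b$ be a basis of $B(2,n)$ and $a,b,c$ a basis of $B(3,n)$. By
Theorem~\ref{thm:Shirvanyan} there is an injective homomorphism
$\varphi\colon B\to B(2,n)$. Let $\cW$ be the set of all words
\begin{equation}
\label{eq:word}
  w_0\,c^{\epsilon_1}\,w_1\,c^{\epsilon_2}\cdots w_{\ell-1}\,c^{\epsilon_\ell}\,w_\ell
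\end{equation}
such that $w_0,\dots,w_\ell$ are reduced words in $a^{\pm1},b^{\pm1}$ and $w_i$
represents $\varphi(h_i)$ in $B(2,n)$ for $1\leq i\leq\ell-1$. By (1) and the
injectivity of $\varphi$, the word $w_i$ is non-empty whenever
$\epsilon_{i+1}=-\epsilon_i$. Hence all words in $\cW$ are reduced.

We claim that $\cW$ is closed under elementary moves. Consider a move applied to
a subword $y^m$ of~\eqref{eq:word}. Suppose that $y$ contains $k\geq1$ letters
$c^{\pm1}$. Then $y^m$ contains the letters
$c^{\epsilon_s},\dots,c^{\epsilon_{s+km-1}}$ of~\eqref{eq:word} for some $s$, and
the pairs
\[
  (w_i,\epsilon_{i+1}),\qquad s\leq i\leq s+km-2,
\]
form a sequence of period $k$ and length $km-1\geq5k$. As $\varphi$ is
injective, the corresponding pairs $(h_i,\epsilon_{i+1})$ also have period $k$,
which contradicts (2). So $y$ is a word in $a^{\pm1},b^{\pm1}$, and $y^m$ lies
inside one of the $w_i$. Replace $y^m$ by $y^{m-n}$ in this $w_i$ and reduce the
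result. We obtain a word that represents the same element of $B(2,n)$ as $w_i$.
Putting it in the place of $w_i$ gives a word of $\cW$. This word is reduced, so
it is the outcome of the move. The claim follows.

Suppose now that $x^{\epsilon_1}h_1\cdots x^{\epsilon_\ell}h_\ell=1$ for some
$h_\ell\in H$. Apply the homomorphism $B\to B(3,n)$ that sends $x$ to $c$ and
every other $x_i$ to the natural image of $\varphi(x_i)$. We see that some word
of $\cW$ represents the identity of $B(3,n)$. By Theorem~\ref{thm:Coulon} and
the claim, $\cW$ contains the empty word. This is impossible, since $\ell\geq1$.
\end{proof}

\begin{defn}
The \emph{coset graph} $\Delta_j$ has as vertices the cosets $gH$, $g\in B_j$.
It has one edge $e_g$ for each $g\in B_j$, and $e_g$ joins $gH$ to $gxH$.
\end{defn}

Since $x\notin H$, the graph $\Delta_j$ has no loops. By a \emph{finite
subgraph} we mean a finite non-empty set of edges together with their endpoints.
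The \emph{degree} of a vertex in a subgraph is the number of edges of the
subgraph at that vertex.

The next proposition says that $\Delta_j$ retains a weak form of a property of
trees. The count in its proof is of a standard type in the study of power-free
words; compare~\cite{Rosenfeld}.

\begin{pro}
\label{pro:sparse}
Every finite subgraph of $\Delta_j$ has at least two vertices of degree at most
two.
\end{pro}

\begin{proof}
Suppose not. Then there are a finite subgraph $\Sigma$ and a vertex $o$ of
$\Sigma$ such that all other vertices of $\Sigma$ have degree at least three.

Denote the two orientations of $e_g$ by $(g,1)$ and $(gx,-1)$. Thus the oriented
edge $(g,\epsilon)$ runs from $gH$ to $gx^\epsilon H$. Every oriented edge that
starts at the end of $(g,\epsilon)$ has the form $(gx^\epsilon h,\epsilon')$ for
a unique pair $(h,\epsilon')\in H\times\{\pm1\}$. The reverse of $(g,\epsilon)$
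corresponds to the pair $(1,-\epsilon)$.

Fix an oriented edge $(g_1,\epsilon_1)$ of $\Sigma$ that starts at $o$. By a
\emph{walk} we mean a sequence
$(g_1,\epsilon_1),\dots,(g_{\ell+1},\epsilon_{\ell+1})$ of consecutive oriented
edges of $\Sigma$ that begins with this edge and in which no edge is followed by
its reverse. Write $g_{i+1}=g_ix^{\epsilon_i}h_i$ with $h_i\in H$. The
\emph{label} of the walk is the sequence
\[
  (h_1,\epsilon_2),\dots,(h_\ell,\epsilon_{\ell+1})
\]
of length $\ell$. A walk is determined by its label. We call it \emph{good} if
its label is aperiodic.

A good walk never visits a vertex twice. Indeed, if its $i$-th edge starts where
its $k$-th edge ends, with $i\leq k$, then
\[
  x^{\epsilon_i}h_ix^{\epsilon_{i+1}}\cdots h_{k-1}x^{\epsilon_k}
  =g_i^{-1}g_kx^{\epsilon_k}\in H,
\]
contrary to Lemma~\ref{lem:aperiodic}. In particular, a good walk does not end
at $o$. Hence it can be extended by one edge to a walk in at least two ways.

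Let $a_\ell$ be the number of good walks with a label of length $\ell$, so that
$a_0=1$. We prove by induction on $\ell$ that
\begin{equation}
\label{eq:growth}
  a_{\ell+1}\geq\tfrac32\,a_\ell.
\end{equation}
The good walks counted by $a_\ell$ have at least $2a_\ell$ extensions by one
edge. If such an extension is not good, then its label ends with five copies of
a block of some length $k\geq1$. Deleting its last $4k$ edges leaves a good walk
whose label has length $\ell+1-4k$ and ends with that block. This shorter walk
and the number $k$ determine the extension. By the inductive hypothesis, the
number of extensions that are not good is therefore at most
\[
  \sum_{1\leq k\leq(\ell+1)/5}a_{\ell+1-4k}
  \leq a_\ell\sum_{k\geq1}\left(\tfrac23\right)^{4k-1}
  =\tfrac{24}{65}\,a_\ell\leq\tfrac12\,a_\ell.
\]
This gives~\eqref{eq:growth}.

Thus there are arbitrarily long good walks. They have no repeated vertices, and
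this contradicts the finiteness of $\Sigma$.
\end{proof}

\section{Central extensions and their modules}
\label{modules}

Let $q$ be a prime power such that every prime divisor of $n$ divides $q-1$, and
write $F=\F_q$.

\subsection{Admissible groups}

\begin{defn}
An \emph{admissible group} is a group $\Gamma$ that contains $F^\times$ as a
central subgroup, together with an isomorphism $\Gamma/F^\times\simeq B$, such
that every non-trivial element of $\Gamma$ has a power in
$F^\times\setminus\{1\}$.
\end{defn}

For an admissible group $\Gamma$ we write $\Gamma_j$ for the preimage of $B_j$,
and we choose a preimage $t_j$ of each $x_j$. Thus $\Gamma_0=F^\times$,
$\Gamma_j=\langle\Gamma_{j-1},t_j\rangle$ and $\Gamma=\bigcup_j\Gamma_j$.

The next two lemmas and Lemma~\ref{lem:free} are essentially known
properties of Adian's groups; compare~\cite{Sozutov}.

\begin{lem}
\label{lem:exists}
Admissible groups exist.
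\end{lem}

\begin{proof}
By Theorems~\ref{thm:Adian} and~\ref{thm:Shirvanyan}, there is a torsion-free
group $A$ with a central infinite cyclic subgroup $\langle d\rangle$ such that
$A/\langle d\rangle\simeq B$. Let $\Gamma=A/\langle d^{q-1}\rangle$ and identify
$\langle d\rangle/\langle d^{q-1}\rangle$ with $F^\times$.

Let $g\in A\setminus\langle d\rangle$. Some power $h$ of $g$ has prime order $r$
modulo $\langle d\rangle$, and $r$ divides $n$. Write $h^r=d^k$. If $r$ divided
$k$, then $hd^{-k/r}$ would be a non-trivial element of finite order in $A$.
Hence $r$ does not divide $k$. Since $r$ divides $q-1$, the image of $h^r$ in
$\Gamma$ lies in $F^\times\setminus\{1\}$.
\end{proof}

\begin{lem}
\label{lem:structure}
An admissible group $\Gamma$ has exponent $n(q-1)$ and center $F^\times$. Its
finitely generated subgroup $\Gamma_2$ is infinite.
\end{lem}

\begin{proof}
Clearly the exponent divides $n(q-1)$. The group $\Gamma_1$ is abelian of order
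$n(q-1)$, and all its subgroups of prime order lie in the cyclic group
$F^\times$. Hence $\Gamma_1$ is cyclic, and the exponent is exactly $n(q-1)$. If
$1\ne h\in B_{j-1}$, then $x_j^{-1}hx_j\notin B_{j-1}$ by
Lemma~\ref{lem:aperiodic}. So $B$ has trivial center and the center of $\Gamma$
is $F^\times$. Finally, $\Gamma_2$ maps onto the infinite group $B_2$ with
finite kernel.
\end{proof}

\subsection{Extending modules}

In this subsection $\Gamma$ is an admissible group.

\begin{defn}
Let $F^\times\leq G\leq\Gamma$. A \emph{$G$-space} is an $F$-vector space with a
linear action of $G$ in which each $\lambda\in F^\times$ acts as the scalar
$\lambda$.
\end{defn}

\begin{exa}
\label{exa:induced}
The field $F$ is a $\Gamma_0$-space. If $F^\times\leq K\leq G\leq\Gamma$ and $V$
is a $K$-space, then the induced module
\[
  \Ind_K^GV=F[G]\otimes_{F[K]}V=\bigoplus_{gK\in G/K}g\otimes V
\]
is a $G$-space, because $F^\times$ is central. It contains $V$ as the summand
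$1\otimes V$, and it is countable if $V$ is.
\end{exa}

\begin{lem}
\label{lem:free}
Let $V$ be a $G$-space and $0\ne v\in V$. If $\gamma\in G$ and
$\gamma v=\lambda v$ with $\lambda\in F^\times$, then $\gamma=\lambda$. In
particular, $G$ acts freely on $V$.
\end{lem}

\begin{proof}
The element $\lambda^{-1}\gamma$ fixes $v$. If it were non-trivial, one of its
powers would be a scalar different from $1$ that fixes $v$.
\end{proof}

So freeness is automatic, and it remains to achieve transitivity. The following
proposition is the main step.

\begin{pro}
\label{pro:step}
Let $j\geq1$ and let $V$ be a countable $\Gamma_{j-1}$-space. Let $u,v\in V$ be
non-zero vectors with $v\notin\Gamma_{j-1}u$. Then $V$ embeds, as a
$\Gamma_{j-1}$-space, in a countable $\Gamma_j$-space in which $t_ju=v$.
\end{pro}

\begin{proof}
Write $K=\Gamma_{j-1}$, $G=\Gamma_j$, $t=t_j$ and $U=\Ind_K^GV$. For $g\in G$ let
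\[
  r_g=gt\otimes u-g\otimes v\in U,
\]
and let $R$ be the linear span of the $r_g$. Since $g'r_g=r_{g'g}$ for all
$g'\in G$, the quotient $U/R$ is a countable $G$-space. In it we have
$t(1\otimes u)=1\otimes v$. It remains to prove that $R\cap(1\otimes V)=0$.

Let $0\ne w\in R$. Since $r_{\lambda g}=\lambda r_g$ for $\lambda\in F^\times$,
we can write
\[
  w=\sum_{g\in E}c_gr_g,
\]
where $E\subseteq G$ is finite and non-empty, the elements of $E$ are pairwise
distinct modulo $F^\times$, and all $c_g\in F$ are non-zero. Identify $G/K$ with
the vertex set of $\Delta_j$. The images of the elements $g\in E$ in $B_j$ give
distinct edges of $\Delta_j$, joining $gK$ to $gtK$. By
Proposition~\ref{pro:sparse}, the subgraph formed by these edges has a vertex
$yK\ne K$ of degree one or two.

The component of $w$ in the summand $y\otimes V$ is $y\otimes w_y$, where
\begin{equation}
\label{eq:component}
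  w_y=\sum_{\substack{g\in E\\ gt\in yK}}c_g\,(y^{-1}gt)u
  \;-\sum_{\substack{g\in E\\ g\in yK}}c_g\,(y^{-1}g)v .
\end{equation}
The two sums together have one or two terms, and each term is non-zero. We check
that two terms cannot be proportional. If they belong to the same sum, they are
non-zero multiples of $ku$ and $k'u$, or of $kv$ and $k'v$, where $k,k'\in K$ are
distinct modulo $F^\times$. Such vectors are not proportional by
Lemma~\ref{lem:free}. If they belong to different sums, they are non-zero
multiples of $ku$ and $k'v$ with $k,k'\in K$. These are not proportional because
$F^\times\leq K$ and $v\notin Ku$.

Hence $w_y\ne0$. As $yK\neq K$, we conclude that $w\notin1\otimes V$.
\end{proof}

\begin{rem}
If $v=u+\gamma u$, the construction forces $t_j$ and $1+\gamma$ to agree on the
vector $u$, but it does not ask them to agree as operators. This reflects the
missing distributive law.
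\end{rem}

\begin{thm}
\label{thm:completion}
Let $k\geq0$, let $V_k$ be a countable $\Gamma_k$-space and let $0\ne u\in V_k$.
Then $V_k$ embeds, as a $\Gamma_k$-space, in a countable $\Gamma$-space $V$ such
that $\Gamma$ acts regularly on $V\setminus\{0\}$.
\end{thm}

\begin{proof}
Choose a surjective map $j\mapsto(i(j),s(j))$ from the set of integers $j>k$ to
the set of pairs $(i,s)$ with $i\geq k$ and $s\in\N$, such that $i(j)<j$ for all
$j$. We construct a chain $V_k\subseteq V_{k+1}\subseteq\cdots$, where $V_j$ is a
countable $\Gamma_j$-space containing $V_{j-1}$ as a $\Gamma_{j-1}$-space. As
soon as $V_i$ has been constructed, we fix a list $(v_{i,s})_{s\in\N}$ of all
its elements, with repetitions allowed.

Let $j>k$ and put $v=v_{i(j),s(j)}\in V_{j-1}$. If $v=0$ or
$v\in\Gamma_{j-1}u$, let $V_j=\Ind_{\Gamma_{j-1}}^{\Gamma_j}V_{j-1}$. Otherwise
let $V_j$ be given by Proposition~\ref{pro:step}. In both cases
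$v\in\Gamma_ju\cup\{0\}$.

The union $V=\bigcup_jV_j$ is a countable $\Gamma$-space. Each of its vectors is
considered at some step, so $V\setminus\{0\}=\Gamma u$. The action is free by
Lemma~\ref{lem:free}.
\end{proof}

\section{Near-fields of finite exponent}
\label{nearfields}

Recall that $n_0$ is the absolute constant of Notation~\ref{not:n0}.

\begin{thm}
\label{thm:main}
Let $n\geq n_0$ be odd and let $q$ be a prime power such that every prime
divisor of $n$ divides $q-1$. There are $2^{\aleph_0}$ pairwise non-isomorphic
countably infinite near-fields $N$ with the following properties.
\begin{enumerate}
\item $N$ contains $\F_q$ as a subnear-field, and $\F_q^\times$ is the center of
$N^\times$.
\item $N^\times/\F_q^\times\simeq B(\infty,n)$.
\item $N^\times$ has exponent $n(q-1)$ and is not locally finite.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F=\F_q$ and let $\Gamma$ be an admissible group, which exists by
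Lemma~\ref{lem:exists}. Take any non-zero countable $\Gamma_k$-space $V_k$ and
any $0\neq u\in V_k$; for example $k=0$ and $V_0=F$. By
Theorem~\ref{thm:completion} and Lemma~\ref{lem:regular}, there is a countable
near-field $N\supseteq V_k$ with identity $u$ and with $N^\times\simeq\Gamma$.
The map $F\to N$, $\lambda\mapsto\lambda u$, is injective, additive and
multiplicative. Together with Lemma~\ref{lem:structure}, this gives (1), (2)
and (3).

To obtain many examples we vary $V_2$. By Theorem~\ref{thm:Shirvanyan}, $B_2$
has a subgroup isomorphic to $B$. Its preimage $\Gamma'\leq\Gamma_2$ is again an
admissible group; let $\Gamma'_j$ and $t'_j$ be the associated subgroups and
elements. Let $J$ be a set of positive even integers. Starting from $W_0=F$ and
$u=1$, we define a chain of countable $\Gamma'_j$-spaces $W_j$. If $j\notin J$,
let $W_j$ be induced from $W_{j-1}$. If $j\in J$, let $W_j$ be given by
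Proposition~\ref{pro:step} with
\[
  v=u+t'_{j-1}u.
\]
The proposition applies. Indeed, $j-1$ is odd, so $W_{j-1}$ is induced from
$W_{j-2}$. The vector $v$ has non-zero components in two summands of this
induced module, while each vector of $\Gamma'_{j-1}u$ lies in a single summand.

If $j\notin J$, then $t'_ju\notin W_{j-1}$. Hence for even $j\geq2$ we have
$t'_ju=u+t'_{j-1}u$ if and only if $j\in J$. Let $W=\bigcup_jW_j$ and let $N_J$
be a near-field obtained as in the first paragraph from
$V_2=\Ind_{\Gamma'}^{\Gamma_2}W$ and $u$. Identifying $N_J^\times$ with
$\Gamma$, we have
\[
  J=\{\,j\geq2\text{ even}: t'_j=1+t'_{j-1}\text{ in }N_J\,\}.
\]
The $t'_j$ are words, independent of $J$, in three fixed generators of
$\Gamma_2$. So if $N_J\to N$ is an isomorphism of near-fields, the images of
these three generators determine $J$. A countable near-field $N$ has only
countably many triples of elements, and is therefore isomorphic to $N_J$ for at
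most countably many $J$. As there are $2^{\aleph_0}$ sets $J$, the $N_J$ fall
into $2^{\aleph_0}$ isomorphism classes.
\end{proof}

\begin{exa}
\label{exa:3}
Let $q=4$ and $n=3^k\geq n_0$. We obtain infinite near-fields of characteristic
two whose multiplicative group has exponent $3^{k+1}$.
\end{exa}

\begin{cor}
\label{cor:char}
For every prime $p$ there is an integer $m>1$ such that there are near-fields of
characteristic $p$ and of every infinite cardinality satisfying $x^m=x$ for all
$x$.
\end{cor}

\begin{proof}
Choose an odd prime $r\ne p$ and a power $n\geq n_0$ of $r$. Let $q=p^{r-1}$ and
$m=n(q-1)+1$. Theorem~\ref{thm:main} gives a countably infinite example. The
conditions are expressed by first-order axioms, so the other cardinalities come
from the L\"owenheim--Skolem theorem.
\end{proof}

Example~\ref{exa:3} raises the question of which primes can take the place of
three. When the center is non-trivial, the answer is complete.

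\begin{cor}
\label{cor:Mersenne}
Let $r$ be a prime. There is an infinite near-field whose multiplicative group
is an $r$-group of finite exponent with non-trivial center if and only if $r$ is
a Mersenne prime.
\end{cor}

\begin{proof}
If $r$ is a Mersenne prime, apply Theorem~\ref{thm:main} with $q=r+1$ and $n$ a
large power of $r$.

Conversely, let $N$ be such a near-field. By the theorem of Jabara and
Mayr~\cite{JM} recalled in the introduction, $r$ is odd. Let $z\ne1$ be central
in $N^\times$, and let $E$ be the unital subring of $\End(N,+)$ generated by
$x\mapsto zx$. The ring $E$ is commutative and commutes with all left
multiplications, so $e(x)=x\,e(1)$ for all $e\in E$ and $x\in N$. It follows
that $E$ is a domain and that $e\mapsto e(1)$ embeds the multiplicative monoid
$E\setminus\{0\}$ in $N^\times$. As $N^\times$ is an $r$-group of finite
exponent, $E$ is a finite field of order $r^a+1$ for some $a\geq1$. This number
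is even, so it is a power of two, and it is at least four. If $a$ were even, then
$r^a+1\equiv2\pmod4$. Hence $a$ is odd and $r+1$ divides $r^a+1$. Thus $r+1$ is a
power of two.
\end{proof}

\subsection{Sharply $2$-transitive groups}

\begin{cor}
\label{cor:s2t}
Let $n$ and $q$ be as in Theorem~\ref{thm:main}, and let $p$ be the prime
dividing $q$. There is a split sharply $2$-transitive group of exponent
$pn(q-1)$ which is not locally finite. Its regular normal subgroup is an
infinite elementary abelian $p$-group.
\end{cor}

\begin{proof}
Let $N$ be as in Theorem~\ref{thm:main} and let $G=N\rtimes N^\times$ be the
group of maps $x\mapsto ax+b$ with $a\ne0$. It is sharply $2$-transitive on $N$,
and it is not locally finite because it contains $N^\times$. The translations
form a regular normal subgroup, which is an infinite vector space over $\F_q$.

Let $a\ne1$ have order $m$ in $N^\times$ and let $b\in N$. The element
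$s=b+ab+\cdots+a^{m-1}b$ satisfies $as=s$, so $s=0$. Hence $x\mapsto ax+b$ has
order $m$. The exponent of $G$ is therefore the least common multiple of $p$ and
$n(q-1)$. These two numbers are coprime, since every prime divisor of $n$
divides $q-1$.
\end{proof}

\begin{exa}
For every large $k$ there is an infinite sharply $2$-transitive group of
exponent $2\cdot3^k$. By~\cite{Mayr}, there is none for $k=1$.
\end{exa}

We have not made the constant $n_0$ explicit, as it depends on the constants of
Theorem~\ref{thm:Coulon}. Our near-fields contain infinite finitely generated
subnear-fields, for instance the one generated by $\Gamma_2$. However, the
groups $N^\times$ of Theorem~\ref{thm:main} are not finitely generated, and the
proof relies on their non-trivial center. This leaves two questions.

\begin{question}
Is there an infinite near-field whose multiplicative group is finitely generated
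and has finite exponent?
\end{question}

\begin{question}
Is there an infinite near-field of prime exponent?
\end{question}

\end{document}
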